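\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\AD}{\mathtt{AD}}
\newcommand{\ADR}{\mathtt{AD}_{\mathbb{R}}}
\newcommand{\ZFDC}{\mathtt{ZF} + \mathtt{DC}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[The definable Dilworth theorem]{A short proof of the definable
  Dilworth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the Carroy--Miller--Vidny\'anszky theorem on
  covering definable quasi-orders of finite width by Borel chains.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{quasi-order} on a set $X$ we mean a reflexive transitive
relation $R \subseteq X \times X$. We write $x \perp_R y$, and call $x$ and
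$y$ \emph{$R$-incomparable}, when neither $x \mathrel{R} y$ nor
$y \mathrel{R} x$. An \emph{$R$-chain} is a set containing no
$R$-incomparable pair, and an \emph{$R$-antichain} is a set of pairwise
$R$-incomparable points.

Dilworth's theorem \cite[Theorem 1.1]{Dilworth} says that a finite
quasi-ordered set with no antichain of cardinality $k + 1$ is a union of
$k$ chains.

The \emph{Borel} subsets of a topological space $X$ form the smallest
$\sigma$-algebra containing the open sets. The \emph{analytic} sets are the
continuous images of closed subsets of $\N^\N$. We call $Y \subseteq X$
\emph{$\aleph_0$-universally Baire} when $\phi^{-1}(Y)$ has the Baire
property for all continuous $\phi \colon \Cantor \to X$.

Our purpose is to give a simpler proof of \cite[Theorem 1]{CMV}:

\begin{theorem}[Carroy--Miller--Vidny\'anszky] \label{main}
  Suppose that $k \ge 1$ is an integer, $R$ is an $\aleph_0$-universally
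  Baire quasi-order on a Hausdorff space $X$, and $\perp_R$ is analytic.
  Then exactly one of the following is true:
  \begin{enumerate}
    \item The space $X$ is a union of $k$ Borel $R$-chains.
    \item Some $R$-antichain has cardinality $k + 1$.
  \end{enumerate}
\end{theorem}

Kada had earlier proved this, under stronger definability hypotheses, by
recursion-theoretic means (see the introduction of \cite{CMV}), and Bosek,
Grytczuk, and Lonc \cite{BGL} gave a direct argument for a special class of
Borel partial orders on the real line. We know of no proof of the full
theorem besides that of \cite{CMV}, and we retain its plan. One discards
the comparabilities that no cover by $k$ chains can use, covers what
remains by countably many Borel chains using the $\Gzero$ dichotomy, and
assembles from these a Borel chain meeting every antichain of cardinality
$k$. Two changes remove most of the work.

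The first is to ask which \emph{sets}, and not only which pairs, can be
extended to chains meeting the antichains of cardinality $k$. The splicing
of chains used to prove transitivity in \cite[Proposition 7]{CMV} then
shows that a finite set extends as soon as its pairs do. This gives the
main combinatorial step, \cite[Proposition 11]{CMV}, in a few lines, with
no need for the case analysis of \cite[Lemmas 12--14]{CMV} or for
\cite[Proposition 6]{CMV}, on which that step relied.

The second is to rule out homomorphisms from $\Gzero$ by combining the
theorem for $k - 1$ with one application of the zero-one law in
$\Cantor \times \Cantor$. This eliminates the quasi-order of generic lower
sections, the Montgomery--Novikov theorem, and the repeated passage to
copies of $\Gzero$ in \cite[Proposition 8 and Lemma 9]{CMV}. The underlying
fact, that incomparability cannot pull back to a meager set, is due to
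Miller and Vidny\'anszky \cite[Lemma 8]{MV}; we give a shorter proof. The
assembly step (Proposition \ref{puncture}) is the argument of
\cite[Proposition 15]{CMV}, streamlined by enumerating the antichains.

The same propositions also recover \cite[Theorem 3]{CMV}, which assumes the
determinacy of games on the reals:

\begin{theorem}[$\ADR$] \label{main:ADR}
  Suppose that $k \ge 1$ is an integer and $R$ is any quasi-order on an
  analytic Hausdorff space $X$. Then $X$ is a union of $k$ $R$-chains if
  and only if no $R$-antichain has cardinality $k + 1$.
\end{theorem}

Theorem \ref{main} is proved in \S1, and Theorem \ref{main:ADR} in \S2. We
do not revisit the projective variant \cite[Theorem 2]{CMV}. Our ambient
theory is $\ZFDC$, and no result of \cite{CMV} or \cite{MV} is assumed.

\section{The Borel case}

Given a quasi-order $R$ on $X$ and a set $Y \subseteq X$, define
\[
  N_R(Y) = \{ x \in X \mid \exists y \in Y \ x \perp_R y \},
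\]
and write $N_R(y)$ for $N_R(\{y\})$. A set \emph{punctures} a family of
sets if it meets each of them.

Fix $k \ge 1$. We call $Y \subseteq X$ \emph{extendable} if every finite
family of $R$-antichains of cardinality $k$ is punctured by some $R$-chain
containing $Y$. Extendable sets are $R$-chains, and their subsets are
extendable. Define $R^* \subseteq R$ by
\[
  x \mathrel{R^*} y \iff x \mathrel{R} y \text{ and } \{x, y\}
  \text{ is extendable}.
\]
Thus $x \perp_{R^*} y$ exactly when $\{x, y\}$ is not extendable, and
$R^* = R \setminus \mathord{\perp_{R^*}}$.

\begin{proposition} \label{splice}
  Suppose that $R$ is a quasi-order on a set $X$, $Y, Z \subseteq X$ are
  extendable, $x \in Y \cap Z$, and $y \mathrel{R} x \mathrel{R} z$ for all
  $y \in Y$ and $z \in Z$. Then $Y \cup Z$ is extendable.
\end{proposition}

\begin{proof}
  Given a finite family $\calF$ of $R$-antichains of cardinality $k$, fix
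  $R$-chains $C \supseteq Y$ and $D \supseteq Z$ puncturing it. Then
  \[
    E = \{ c \in C \mid c \mathrel{R} x \} \cup
        \{ d \in D \mid x \mathrel{R} d \}
  \]
  is an $R$-chain containing $Y \cup Z$. If $A \in \calF$ were disjoint
  from $E$, then the point of $A \cap C$ would be strictly above $x$ and
  the point of $A \cap D$ strictly below $x$, which is impossible as $A$ is
  an $R$-antichain.
\end{proof}

\begin{proposition} \label{star}
  Suppose that $R$ is a quasi-order on a set $X$ with no antichain of
  cardinality $k + 1$. Then:
  \begin{enumerate}
    \item[(a)] $R^*$ is a quasi-order with no antichain of cardinality
      $k + 1$.
    \item[(b)] If $Y$ is an $R^*$-chain, then $N_{R^*}(Y)$ contains no
      $R$-antichain of cardinality $k$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Given a finite set $F \subseteq X$, pick for each non-extendable subset
  of $F$ a finite family witnessing its non-extendability, and let
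  $\calF_F$ be the union of these families. Then
  \begin{equation} \label{trace}
    C \cap F \text{ is extendable for every $R$-chain $C$ puncturing }
    \calF_F. \tag{$\dagger$}
  \end{equation}

  Dilworth's theorem covers $F \cup \bigcup \calF_F$ by $k$ $R$-chains.
  Each of them punctures $\calF_F$, because the $k$ points of an antichain
  lie in different chains. So every finite set is a union of $k$ extendable
  sets. It follows that $R^*$ is reflexive and has no antichain of
  cardinality $k + 1$. By Proposition \ref{splice} and induction on $n$,
  the set $\{y_0, \ldots, y_n\}$ is extendable whenever
  $y_0 \mathrel{R^*} \cdots \mathrel{R^*} y_n$. Hence $R^*$ is transitive,
  which proves (a), and every finite $R^*$-chain is extendable.

  Suppose that $Y$ is an $R^*$-chain and $A \subseteq N_{R^*}(Y)$ is an
  $R$-antichain of cardinality $k$. We can assume that $Y$ is finite, and
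  therefore extendable. Set $F = A \cup Y$, and fix an $R$-chain
  $C \supseteq Y$ puncturing $\calF_F \cup \{A\}$. By \eqref{trace},
  $C \cap F$ is an $R^*$-chain. But it contains both $Y$ and a point of
  $N_{R^*}(Y)$, a contradiction.
\end{proof}

We use the following standard facts about analytic subsets of Hausdorff
spaces (see, for example, \cite[\S\S14 and 21]{Kechris} and
\cite[\S\S422--423]{Fremlin}). They are closed under finite products,
countable unions and intersections, continuous images, and intersections
with Borel sets. They are $\aleph_0$-universally Baire. Any two disjoint
ones are separated by a Borel set. In particular, if $\perp_R$ is analytic
and $Y$ is analytic or Borel, then $N_R(Y)$ is analytic.

\begin{proposition} \label{analytic}
  Suppose that $R$ is a quasi-order on an analytic Hausdorff space $X$ and
  $\perp_R$ is analytic. Then $\perp_{R^*}$ is analytic.
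\end{proposition}

\begin{proof}
  The set $\{x, y\}$ is not extendable if and only if there are $n \in \N$
  and $R$-antichains $\{ a_{i,j} \mid j < k \}$ of cardinality $k$, for
  $i < n$, such that for every $f \colon n \to k$, the set
  $\{x, y\} \cup \{ a_{i, f(i)} \mid i < n \}$ contains an $R$-incomparable
  pair. For each $n$, this condition on $x$, $y$, and the $a_{i,j}$ is
  built from instances of $\perp_R$ by finite conjunctions and
  disjunctions.
\end{proof}

Choose $s_n \in 2^n$, for $n \in \N$, so that each finite binary sequence
is an initial segment of some $s_n$. The graph $\Gzero$ on $\Cantor$ joins
$s_n {}^\frown (0) {}^\frown c$ to $s_n {}^\frown (1) {}^\frown c$, for all
$n \in \N$ and $c \in \Cantor$. Its connected components are the classes of
the relation $\Ezero$ of eventual agreement, since induction on $n$ shows
that sequences agreeing from coordinate $n$ on are connected. A set is
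\emph{independent} if it spans no edge, and a \emph{homomorphism} of graphs
is a map sending edges to edges. Every $\Gzero$-independent set with the
Baire property is meager (see the proof of \cite[Proposition 6.2]{KST}).
The \emph{$\Gzero$ dichotomy} (\cite[Theorem 6.3]{KST}; see also
\cite[Theorem 8]{Miller}) states that if $G$ is an analytic graph on a
Hausdorff space $X$, then either $X$ is a union of countably many
$G$-independent Borel sets, or there is a continuous homomorphism from
$\Gzero$ to $G$.

\begin{proposition} \label{category}
  Suppose that $S$ is an $\aleph_0$-universally Baire quasi-order on a
  topological space $X$, and each of the sets $N_S(x)$ is a union of
  countably many $\aleph_0$-universally Baire $S$-chains. Then no
  homomorphism $\phi \colon \Cantor \to X$ from $\Gzero$ to $\perp_S$ is
  continuous.
\end{proposition}

\begin{proof}
  Suppose that $\phi$ is a continuous homomorphism, and write $c \le d$ for
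  $\phi(c) \mathrel{S} \phi(d)$. The quasi-order $\le$ and its
  incomparability relation $\perp$ have the Baire property, and
  $\Gzero \subseteq \mathord{\perp}$. Each section $\phi^{-1}(N_S(\phi(c)))$
  of $\perp$ is a countable union of $\Gzero$-independent sets with the
  Baire property, and is therefore meager. By the Kuratowski--Ulam theorem
  \cite[Theorem 8.41]{Kechris}, $\perp$ is meager. So too is its
  $(\Ezero \times \Ezero)$-saturation $M$, a countable union of images of
  $\perp$ under homeomorphisms of $\Cantor \times \Cantor$. Set
  \[
    P = \{ (c, d) \notin M \mid c \le d \}.
  \]

  If $(c, d) \in P$ and $c \mathrel{\Gzero} c'$, then $(c', d) \notin M$,
  so $c'$ and $d$ are comparable. As $d \le c'$ would imply that
  $c \le c'$, it follows that $(c', d) \in P$. Symmetrically,
  $(c, d') \in P$ whenever $d \mathrel{\Gzero} d'$. Hence $P$ is
  $(\Ezero \times \Ezero)$-invariant. In other words, it is a tail subset
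  of $(2 \times 2)^\N$, so the zero-one law \cite[Theorem 8.47]{Kechris}
  shows that it is meager or comeager.

  As $P \cup P^{-1}$ is the complement of $M$, both $P$ and $P^{-1}$ are
  comeager. Fix $(c, d) \in P \cap P^{-1}$ and a $\Gzero$-neighbor $c'$ of
  $c$. Then $(c', d) \in P$, so $c' \le d \le c$, contradicting the fact
  that $c \perp c'$.
\end{proof}

The following consequence of separation is well known (compare
\cite[Proposition 2]{Miller}).

\begin{proposition} \label{separation}
  Suppose that $S$ is a quasi-order on a Hausdorff space and $\perp_S$ is
  analytic. Then every analytic $S$-chain $Y$ is contained in a Borel
  $S$-chain.
\end{proposition}

\begin{proof}
  Fix a Borel set $B \supseteq Y$ disjoint from $N_S(Y)$. Then $Y$ is
  disjoint from $N_S(B)$, so there is a Borel set $B' \supseteq Y$ disjoint
  from $N_S(B)$. The set $B \cap B'$ is an $S$-chain.
\end{proof}

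We say that a set \emph{meets} a sequence $a = (a_j)_{j < k}$ if it
contains some $a_j$.

\begin{proposition} \label{puncture}
  Suppose that $S$ is a quasi-order on an analytic Hausdorff space $X$,
  $\perp_S$ is analytic, $X$ is a union of countably many Borel $S$-chains,
  and $A \subseteq X^k$ is an analytic set disjoint from $N_S(Y)^k$ for
  every $S$-chain $Y$. Then some Borel $S$-chain meets every $a \in A$.
\end{proposition}

\begin{proof}
  Fix Borel $S$-chains $D_n$, for $n \in \N$, such that each point of $X$
  is in infinitely many of them. For $i \le k$, call a Borel $S$-chain $C$
  \emph{$i$-complete} if it meets every $a \in A$ such that
  $a_j \in N_S(C)$ whenever $i \le j < k$. We seek a $k$-complete chain,
  and will show, by induction on $i$, that every analytic $S$-chain $Y$ is
  contained in an $i$-complete chain. Every Borel $S$-chain is vacuously
  $0$-complete, so the case $i = 0$ is Proposition \ref{separation}.

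  Granting the claim for some $i < k$, we construct $i$-complete chains
  $C_0 \subseteq C_1 \subseteq \cdots$, starting with any
  $C_0 \supseteq Y$. Given $C_n$, set
  \[
    B_n = \{ a_i \mid a \in A, \ C_n \text{ does not meet } a,
    \text{ and } a_j \in N_S(C_n) \text{ for all } j > i \}.
  \]
  This set is analytic because $C_n$ is Borel, and it is disjoint from
  $N_S(C_n)$ because $C_n$ is $i$-complete. So $C_n \cup (B_n \cap D_n)$ is
  an analytic $S$-chain, and we let $C_{n+1}$ be an $i$-complete chain
  containing it.

  The Borel $S$-chain $C = \bigcup_{n \in \N} C_n$ is $(i + 1)$-complete.
  Indeed, if $a \in A$ and $a_j \in N_S(C)$ for all $j > i$, then there
  exists $n$ such that $a_i \in D_n$ and $a_j \in N_S(C_n)$ for all
  $j > i$. Either $C_n$ meets $a$, or
  $a_i \in B_n \cap D_n \subseteq C_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The pigeonhole principle shows that (1) and (2) cannot both hold, so
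  suppose that (2) fails.

  We first establish (1) for all analytic $X$ and all $R$ as in the
  theorem, by induction on $k \ge 0$. Note that the definability hypotheses
  pass to analytic subspaces. If $k = 0$, then $X$ is empty. If $k > 0$,
  then set $S = R^*$. By Propositions \ref{star}(a) and \ref{analytic}, $S$
  is a quasi-order with no antichain of cardinality $k + 1$ and $\perp_S$
  is analytic, so $S = R \setminus \mathord{\perp_S}$ is
  $\aleph_0$-universally Baire.

  For each $x \in X$, the analytic set $N_S(x)$ contains no $S$-antichain
  of cardinality $k$, since $x$ could be added to it. By the induction
  hypothesis, $N_S(x)$ is a union of $k - 1$ relatively Borel, and
  therefore analytic, $S$-chains. Proposition \ref{category} and the
  $\Gzero$ dichotomy now imply that $X$ is a union of countably many Borel
  $S$-chains. By Proposition \ref{star}(b), we can apply Proposition
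  \ref{puncture} to the analytic set
  \[
    A = \{ a \in X^k \mid a_i \perp_R a_j \text{ for all } i < j < k \}
  \]
  to obtain a Borel $S$-chain $C$ meeting every $R$-antichain of
  cardinality $k$. Then $C$ is an $R$-chain, and the induction hypothesis
  covers $X \setminus C$ by $k - 1$ Borel $R$-chains.

  For arbitrary $X$, the case just proved shows that the analytic set
  $N_R(X)$ is a union of $k$ analytic $R$-chains. Enlarge these to Borel
  $R$-chains $C_i \subseteq X$, for $i < k$, using Proposition
  \ref{separation}. The points of $X \setminus \bigcup_{i < k} C_i$ are
  comparable with all points of $X$, so they can be added to $C_0$.
\end{proof}

\section{A variant under determinacy}

For an aleph $\kappa$, the \emph{$\kappa$-Souslin} sets are the continuous
images of closed subsets of $\kappa^\N$. Under $\ADR$, every set of reals
has the Baire property, so all subsets of topological spaces are
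$\aleph_0$-universally Baire. Moreover, by a theorem of Woodin, each subset
of an analytic Hausdorff space is $\kappa$-Souslin for some aleph $\kappa$
(see \cite[Theorem 32.23]{Kanamori}). We also use the following form of the
$\Gzero$ dichotomy (see \cite{Kanovei} and \cite{Miller}): if $G$ is a
$\kappa$-Souslin graph on a Hausdorff space $X$, then either $X$ is a union
of $G$-independent sets $D_\alpha$, for $\alpha < \kappa$, or there is a
continuous homomorphism from $\Gzero$ to $G$.

\begin{proof}[Proof of Theorem \ref{main:ADR}]
  Again, only the existence of the cover needs proof. We allow $X$ to be
  any subspace of an analytic Hausdorff space, and proceed by induction on
  $k \ge 0$, the case $k = 0$ being trivial. For $k > 0$, set $S = R^*$.
  Proposition \ref{star}(a) and the induction hypothesis show that each set
  $N_S(x)$ is a union of $k - 1$ $S$-chains. By Proposition \ref{category}
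  and the facts just quoted, $X$ is a union of $S$-chains $D_\alpha$, for
  $\alpha$ below some aleph $\kappa$. Recursively define
  \[
    C_\alpha = D_\alpha \setminus
    N_S\Bigl( \bigcup_{\beta < \alpha} C_\beta \Bigr).
  \]
  Then $C = \bigcup_{\alpha < \kappa} C_\alpha$ is an $S$-chain whose
  complement is $N_S(C)$. By Proposition \ref{star}(b), the induction
  hypothesis covers this complement by $k - 1$ $R$-chains.
\end{proof}

\end{document}
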